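\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\def\H {{\mathcal H}}
\def\M {{\mathcal M}}
\def\A {{\mathbb A}}
\def\R {\mathbb{R}}
\def\D {{\mathfrak D}}
\def\eps{\varepsilon}
\def\e{{\rm e}}
\def\d{{\rm d}}
\def\i{{\rm i}}
\def\Re{{\rm Re}\,}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title[The Timoshenko-Gurtin-Pipkin stability criterion]
{A short proof of the stability criterion\\
for the Timoshenko-Gurtin-Pipkin system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Dell'Oro and Pata, the thermoelastic beam
$$
\begin{cases}
\rho_1 \varphi_{tt} -\kappa(\varphi_x +\psi)_x = 0\\
\rho_2 \psi_{tt} -b\psi_{xx} +\kappa(\varphi_x +\psi) +\delta\theta_x= 0\\
\rho_3 \theta_t - \frac{1}{\beta}\int_0^\infty g(s)\theta_{xx}(t-s)\,\d s + \delta\psi_{tx}=0
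\end{cases}
$$
is exponentially stable exactly when a certain number $\chi_g$ vanishes.
We give a short proof under the original assumptions.
Both implications come from one elimination in a system of six scalar
linear equations. No Lyapunov functionals or small parameters are needed.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $\ell,\rho_1,\rho_2,\rho_3,\kappa,b,\delta,\beta$ be positive constants.
The displacement $\varphi$, the rotation angle $\psi$, the temperature $\theta$
and the heat flux $q$ of a thermoelastic Timoshenko beam occupying $[0,\ell]$ obey
\begin{equation}
\label{BEAM}
\begin{cases}
\rho_1 \varphi_{tt} -\kappa(\varphi_x +\psi)_x = 0,\\
\rho_2 \psi_{tt} -b\psi_{xx} +\kappa(\varphi_x +\psi) +\delta\theta_x= 0,\\
\rho_3 \theta_t + q_x +\delta\psi_{tx}=0.
\end{cases}
\end{equation}
At both endpoints we impose
$$\varphi=\psi_x=\theta=0.$$
Whether the energy decays exponentially depends on the constants
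and on the law relating $q$ to $\theta$.

\subsection{The Fourier and Cattaneo laws}
For the law $\beta q+\theta_x=0$, Mu\~noz Rivera and Racke \cite{RR} showed that
exponential stability is equivalent to $\rho_1/\kappa=\rho_2/b$.
Fern\'andez Sare and Racke \cite{SR} found that this equality no longer suffices
for the law $\tau q_t+\beta q+\theta_x=0$. The condition replacing it
is due to Santos, Almeida J\'unior and Mu\~noz Rivera \cite{SJR}.

\subsection{The Gurtin-Pipkin law}
We are concerned with the hereditary law \cite{GP}
$$
\beta q(t) + \int_{0}^\infty g(s)\theta_x(t-s)\,\d s =0,
$$
for a kernel $g$ as in Section~\ref{Setting}.
With this choice, \eqref{BEAM} gives rise to a contraction semigroup $S(t)$,
recalled in Section~\ref{Semigroup}. From now on, we write
$$
\tau=\frac{\beta}{g(0)}
\qquad\text{and}\qquad
\chi_g = \bigg[\frac{\rho_1}{\rho_3 \kappa}-\tau \bigg]
\bigg[\frac{\rho_1}{\kappa}-\frac{\rho_2}{b}\bigg]
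-\tau\frac{\rho_1\delta^2}{\rho_3\kappa b}.
$$
Our purpose is to give a simpler proof of the main result of \cite{DP}.

\begin{theorem}[Dell'Oro and Pata]
\label{MAIN}
The equality $\chi_g=0$ is necessary and sufficient for the exponential stability of $S(t)$.
\end{theorem}

\subsection{The idea of the proof}
Consider the shear wave speed $c=\sqrt{\kappa/\rho_1}$ and the polynomial
\begin{equation}
\label{POLY}
P(\sigma)=(\rho_2\sigma^2-b)(\rho_3\tau\sigma^2-1)-\delta^2\tau\sigma^2.
\end{equation}
Factoring $\rho_3bc^4$ out of $P(c)$, we find
\begin{equation}
\label{CHI}
P(c)=\rho_3 b c^4\chi_g.
\end{equation}
For every admissible kernel, the quantities $q$ and $\tau q_t+\theta_x$ are
controlled by the dissipation. On a wave of wavenumber $k$ and speed $\sigma$,
the equations then reduce to two relations between the amplitude $W$ of
$\varphi_x+\psi$ and the amplitude $Q$ of $q$. Up to controlled errors, they are
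$$
k(c^2-\sigma^2)W=0
\qquad\text{and}\qquad
\i\sigma\delta\kappa W=kP(\sigma)Q.
$$
If $P(c)=0$, the first one bounds $W$ when $k|c^2-\sigma^2|$ is large,
and the second one does so otherwise.
If $P(c)\neq0$, we can take $\sigma=c$, $W=1$ and $Q$ of order $1/k$,
and we obtain an almost undamped wave.

\subsection*{Plan of the paper}
Section~\ref{Comparison} relates the argument to the literature.
Sections~\ref{Setting} and~\ref{Semigroup} collect standard material.
The elimination is performed in Section~\ref{Aux}, and the two halves of
Theorem~\ref{MAIN} follow in Sections~\ref{Suf} and~\ref{Nec}.

\section{Comparison with Earlier Proofs}
\label{Comparison}

\subsection{Energy functionals}
In \cite{DP}, sufficiency is proved by means of four auxiliary functionals, one of them
made of three pieces. Their differential inequalities are then balanced
with three small parameters. Lyapunov functionals are also the tool of \cite{KS},
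where the same system is posed on the real line.

\subsection{Resolvent estimates}
Frequency domain methods appear in \cite{SJR} for the Cattaneo law.
For the Gurtin-Pipkin law, they are used in \cite{D}, which treats Bresse systems
and the polynomial decay of $S(t)$ when $\chi_g\neq0$, and in \cite{Z1},
which treats a reduced Bresse system. The exponential stability proof of \cite{D}
rests on a chain of estimates linked by a small parameter, along with a separate
study of the imaginary spectrum.
In \cite{Z2}, a different Timoshenko model with memory is analyzed
by expanding the determinants of its Fourier blocks.

Here the functionals, or the chain of estimates, are replaced by the elementary
Lemma~\ref{ALG}. It covers low and high frequencies together, so nothing has to be
known about the spectrum.

\subsection{Borrowed ingredients}
Writing a Timoshenko system in first order form before passing to Fourier variables
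is customary (see e.g.\ \cite{IHK}).
The recovery of a Cattaneo equation from the history variable comes
from \cite[Section 8]{DP}, where the kernel is exponential; we use it
for general kernels, with a remainder.
In the necessity part, the frequencies, the trigonometric ansatz and
the appeal to the Riemann-Lebesgue lemma are those of \cite[Section 7]{DP}.
The gain there is more modest: we write down an approximate eigenvector instead of solving
a forced problem, which removes a distinction of cases.
Lemma~\ref{CRIT} and its proof are known.

\section{Functional Setting and Notation}
\label{Setting}

\subsection{The memory kernel}
As in \cite{DP}, the function $g$ is bounded, convex and summable on $[0,\infty)$,
with integral $1$, and $\mu=-g'$ has the following properties.
\begin{itemize}
\item[(i)] It is nonnegative, nonincreasing and absolutely continuous on $\R^+$,
with a finite limit $\mu(0)>0$ at the origin.
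\item[(ii)] For some $\nu>0$, we have $\mu'+\nu\mu\leq0$ almost everywhere.
\end{itemize}
Note that $\int_0^\infty\mu(s)\,\d s=g(0)$.
If $\mu$ eventually vanishes, $s$ is understood to range over the interval where $\mu>0$.

\subsection{The spaces}
We work with complex spaces, since complexification does not change the norm of $S(t)$.
Lebesgue and Sobolev spaces refer to $(0,\ell)$, a star marks the subspace of functions
with zero mean, and $\|\cdot\|$ is the norm of $L^2$.
Let $\M=L^2_\mu(\R^+;H_0^1)$, with
$$
\|\eta\|_\M^2=\int_0^\infty\mu(s)\|\eta_x(s)\|^2\,\d s.
$$
The phase space is the Hilbert space
$\H=H_0^1\times L^2\times H^1_*\times L^2_*\times L^2\times\M$, with
$$
\|(\varphi,u,\psi,v,\theta,\eta)\|_\H^2
=\kappa\|\varphi_x+\psi\|^2+\rho_1\|u\|^2+b\|\psi_x\|^2+\rho_2\|v\|^2
+\rho_3\|\theta\|^2+\frac1\beta\|\eta\|_\M^2.
$$
On $\M$ we consider the operator $T\eta=-\eta_s$, with domain
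$$\D(T)=\{\eta\in\M:\ \eta_s\in\M,\ \eta(0)=0\}.$$

\subsection{Integration by parts in the memory variable}
Let $F(s)=\int_0^sF'(r)\,\d r$ be scalar or $L^2$-valued, with $\mu F'$ summable.
Since $\mu(r)=-\int_r^\infty\mu'(s)\,\d s$, the Fubini theorem gives
\begin{equation}
\label{PARTS}
\int_0^\infty\mu(s)F'(s)\,\d s=-\int_0^\infty\mu'(s)F(s)\,\d s.
\end{equation}
For $\eta\in\D(T)$, the choice $F=\|\eta_x\|^2$ yields the familiar identity
\begin{equation}
\label{GAMMA}
\Gamma[\eta]:=-\int_0^\infty\mu'(s)\|\eta_x(s)\|^2\,\d s=-2\,\Re\langle T\eta,\eta\rangle_\M.
\end{equation}
By (i), (ii) and the Cauchy-Schwarz inequality,
\begin{equation}
\label{BOUNDS}
\nu\|\eta\|_\M^2\leq\Gamma[\eta]
\qquad\text{and}\qquad
\bigg\|\int_0^\infty\mu'(s)\eta_x(s)\,\d s\bigg\|^2\leq\mu(0)\Gamma[\eta].
\end{equation}

\section{The Contraction Semigroup}
\label{Semigroup}

\noindent
In the formulation of Dafermos \cite{DAF}, the state is
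$z=(\varphi,u,\psi,v,\theta,\eta)\in\H$, where $u$ and $v$ are the velocities,
and $\eta(s)$ stands for $\int_0^s\theta(t-r)\,\d r$. With $z$ we associate
\begin{equation}
\label{WYQ}
w=\varphi_x+\psi,\qquad y=\psi_x,\qquad
q=-\frac1\beta\int_0^\infty\mu(s)\eta_x(s)\,\d s.
\end{equation}
Observe that $w$ and $q$ have zero mean. The equations take the form $z_t=\A z$, where
$$
\A z=\bigg(u,\ \frac{\kappa w_x}{\rho_1},\ v,\
\frac{by_x-\kappa w-\delta\theta_x}{\rho_2},\
-\frac{q_x+\delta v_x}{\rho_3},\ T\eta+\theta\bigg)
$$
and
$$
\D(\A)=\big\{z\in\H:\ u,y,\theta\in H_0^1,\ \ w,v,q\in H^1,\ \ \eta\in\D(T)\big\}.
$$
This is the operator of \cite{DP}, and $S(t)=\e^{t\A}$ is the contraction semigroup
to which Theorem~\ref{MAIN} refers. Its existence, a standard consequence of the
Lumer-Phillips theorem, is presupposed by the statement, and we take it for granted.
Exponential stability means that the operator norm of $S(t)$ decays exponentially.

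When we compute $\Re\langle\A z,z\rangle_\H$ and integrate by parts in $x$,
all the terms cancel except the one containing $T$. Hence, by \eqref{GAMMA},
\begin{equation}
\label{DISS}
\Gamma[\eta]=-2\beta\,\Re\langle\A z,z\rangle_\H,\qquad\forall z\in\D(\A).
\end{equation}

We will use the following form of the Gearhart-Pr\"uss theorem \cite{GE,PRU}.
For completeness we include its proof, a simplified version of the cutoff argument
in \cite{WEI}.

\begin{lemma}
\label{CRIT}
Exponential stability of $S(t)$ is equivalent to the existence of $R>0$ such that
\begin{equation}
\label{RES}
\|z\|_\H\leq R\|\i\lambda z-\A z\|_\H,\qquad\forall\lambda\in\R,\ \forall z\in\D(\A).
\end{equation}
\end{lemma}

\begin{proof}
If $S(t)$ is exponentially stable, \eqref{RES} follows from
$$z=\int_0^\infty\e^{-\i\lambda t}S(t)(\i\lambda z-\A z)\,\d t.$$
Conversely, assume \eqref{RES}, and let $z\in\D(\A)$ and $\omega=1/(2R)$.
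The function $\zeta(t)=\sin(\omega t)S(t)z$ vanishes at the ends of $[0,\pi/\omega]$,
and $\zeta_t-\A\zeta=\omega\cos(\omega t)S(t)z$.
Extend $\zeta$ by zero outside this interval, and apply \eqref{RES} to its
Fourier transform. By the Plancherel theorem,
$$
\int_0^{\pi/\omega}\sin^2(\omega t)\|S(t)z\|_\H^2\,\d t
\leq\frac14\int_0^{\pi/\omega}\cos^2(\omega t)\|S(t)z\|_\H^2\,\d t.
$$
As $\|S(t)z\|_\H$ is nonincreasing, we get $\|S(\pi/\omega)z\|_\H\leq\frac12\|z\|_\H$.
Density and the semigroup property finish the proof.
\end{proof}

\section{An Auxiliary Algebraic System}
\label{Aux}

\noindent
For $k\geq\pi/\ell$ and $\sigma\in\R$, consider complex numbers
$W,U,Y,V,\Theta,Q$ and $H_1,\ldots,H_6$ satisfying
\begin{align}
\label{E1} \i\sigma W-U&=(H_1+V)/k,\\
\label{E2} \i\sigma\rho_1U+\kappa W&=H_2/k,\\
\label{E3} \i\sigma Y+V&=H_3/k,\\
\label{E4} \i\sigma\rho_2V-bY+\delta\Theta&=(H_4-\kappa W)/k,\\
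\label{E5} \i\sigma\rho_3\Theta-Q-\delta V&=H_5/k,\\
\label{E6} \i\sigma\tau Q+\Theta&=H_6/k.
\end{align}
In the sequel, $C$ stands for positive constants which depend only on the
coefficients of the model, on $\ell$ and on $g$. In particular, they do not depend on
$k$ or $\sigma$.

\begin{lemma}
\label{ALG}
If $\chi_g=0$, then
$$
|W|+|U|+|Y|+|V|+|\Theta|\leq C\eps,
\qquad\text{where}\qquad \eps=|Q|+\sum_{j=1}^6|H_j|.
$$
\end{lemma}

\begin{proof}
Call $N$ the left-hand side. From \eqref{E1}-\eqref{E5} we have $|\sigma|N\leq C(N+\eps)$,
which proves the claim for large $|\sigma|$. We may therefore assume $|\sigma|\leq C$.

Write $A\approx B$ when $|A-B|\leq C\eps/k$. Such relations can be added, and
multiplied by bounded factors. Equations \eqref{E6} and \eqref{E5} give
\begin{equation}
\label{THV}
\Theta\approx-\i\sigma\tau Q
\qquad\text{and}\qquad
\delta V\approx(\rho_3\tau\sigma^2-1)Q,
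\end{equation}
so that $|\Theta|+|V|\leq C\eps$.
Consequently, \eqref{E1} reads $U\approx\i\sigma W$, and \eqref{E2} becomes
$(c^2-\sigma^2)W\approx0$. In terms of $d=k|c^2-\sigma^2|$, this says that
\begin{equation}
\label{FAR}
d|W|\leq C\eps.
\end{equation}
Next, multiply \eqref{E4} by $\i\sigma\delta$, and substitute first \eqref{E3}
and then \eqref{THV}:
$$
\frac{\i\sigma\delta\kappa}{k}\,W
\approx(\rho_2\sigma^2-b)\,\delta V-\i\sigma\delta^2\Theta
\approx P(\sigma)Q.
$$
Since $\chi_g=0$, by \eqref{CHI} the even polynomial $P(\sigma)$ is divisible by
$c^2-\sigma^2$. Thus $k|P(\sigma)|\leq Cd$, and so $|\sigma W|\leq C(1+d)\eps$.
Together with \eqref{FAR}, this yields
\begin{equation}
\label{NEAR}
c^2|W|\leq\frac{d}{k}|W|+\sigma^2|W|\leq C(1+d)\eps.
\end{equation}
Using \eqref{FAR} if $d\geq1$ and \eqref{NEAR} if $d<1$, we obtain $|W|\leq C\eps$.
The bounds on $U$ and $Y$ now follow from \eqref{E1} and \eqref{E4}.
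\end{proof}

\section{Proof of Theorem \ref{MAIN} (Sufficiency)}
\label{Suf}

\noindent
Assuming $\chi_g=0$, we verify \eqref{RES}. Fix $\lambda\in\R$ and $z\in\D(\A)$, and set
$$f=(f_1,\ldots,f_6)=\i\lambda z-\A z.$$

\subsection{Removing the memory}
In the variables \eqref{WYQ}, the first five components of this equality give
\begin{alignat*}{2}
\i\lambda w-u_x-v&=h_1&&:=f_{1x}+f_3,\\
\i\lambda\rho_1u-\kappa w_x&=h_2&&:=\rho_1f_2,\\
\i\lambda y-v_x&=h_3&&:=f_{3x},\\
\i\lambda\rho_2v-by_x+\kappa w+\delta\theta_x&=h_4&&:=\rho_2f_4,\\
\i\lambda\rho_3\theta+q_x+\delta v_x&=h_5&&:=\rho_3f_5.
\end{alignat*}
The last component is $\i\lambda\eta+\eta_s-\theta=f_6$.
We differentiate it in $x$ and integrate against $-\mu(s)/g(0)$.
Applying \eqref{PARTS} to $F=\eta_x$, we arrive at a sixth equation
$$
\i\lambda\tau q+\theta_x=h_6
:=-\frac1{g(0)}\int_0^\infty\big[\mu(s)f_{6x}(s)+\mu'(s)\eta_x(s)\big]\,\d s.
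$$
By \eqref{BOUNDS} and the Cauchy-Schwarz inequality,
\begin{equation}
\label{DATA}
\|\eta\|_\M^2+\|q\|^2+\sum_{j=1}^6\|h_j\|^2\leq C\big(\|f\|_\H^2+\Gamma[\eta]\big).
\end{equation}

\subsection{Summing over the modes}
Let $k=n\pi/\ell$, with $n=1,2,\ldots$.
The functions $\sqrt{2/\ell}\,\sin kx$ and $\sqrt{2/\ell}\,\cos kx$ form orthonormal bases
of $L^2$ and $L^2_*$, respectively. For fixed $k$, denote by capital letters
\begin{itemize}
\item[--] the sine coefficients of $u,y,\theta,h_2,h_3,h_5$;
\item[--] the cosine coefficients of $w,v,q,h_1,h_4,h_6$.
\end{itemize}
The sine coefficients of $w_x,v_x,q_x$ are $-kW,-kV,-kQ$. Since $u,y,\theta\in H_0^1$,
the cosine coefficients of $u_x,y_x,\theta_x$ are $kU,kY,k\Theta$.
After division by $k$, our six equations thus turn into \eqref{E1}-\eqref{E6},
with $\sigma=\lambda/k$.

We square the estimate of Lemma~\ref{ALG} and sum over $k$.
The Parseval identity and \eqref{DATA} lead to
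$$
\|z\|_\H^2\leq C\big(\|f\|_\H^2+\Gamma[\eta]\big).
$$
On the other hand, by \eqref{DISS},
$$
\Gamma[\eta]=2\beta\,\Re\langle f,z\rangle_\H\leq2\beta\|f\|_\H\|z\|_\H.
$$
Hence $\|z\|_\H\leq C\|f\|_\H$, which is \eqref{RES}.
\qed

\begin{remark}
The argument relies on linearity and on the trigonometric bases provided by
the boundary conditions. It is not meant to replace the functionals of \cite{DP}
in the study of nonlinear perturbations.
\end{remark}

\section{Proof of Theorem \ref{MAIN} (Necessity)}
\label{Nec}

\noindent
Assuming $\chi_g\neq0$, we disprove \eqref{RES} by running the elimination of
Section~\ref{Aux} backwards, with $\sigma=c$ and $W=1$.
For $k=n\pi/\ell$ with $n$ a large integer, put
$$
\lambda=ck
\qquad\text{and}\qquad
\frac1{\tau_k}=\frac1\beta\int_0^\infty\mu(s)\big(1-\e^{-\i\lambda s}\big)\,\d s,
$$
and let $P_k$ be the value of \eqref{POLY} at $\sigma=c$, with $\tau_k$ in place of $\tau$.
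As $k\to\infty$, the Riemann-Lebesgue lemma gives $\tau_k\to\tau$.
Therefore $P_k\to P(c)$, which is nonzero by \eqref{CHI}. For large $k$ we can then define
$$
Q=\frac{\i c\delta\kappa}{kP_k},\qquad
\Theta=-\i c\tau_kQ,\qquad
V=\frac{\rho_3\tau_kc^2-1}{\delta}\,Q,\qquad
Y=\frac{\i V}{c}.
$$
These numbers tend to zero, and they satisfy
\begin{equation}
\label{BACK}
\i cY+V=0,\qquad
\i c\rho_2V-bY+\delta\Theta=-\frac{P_kQ}{\i c\delta}=-\frac\kappa k,\qquad
\i c\rho_3\Theta-Q-\delta V=0.
\end{equation}
Let $z_k\in\D(\A)$ be the vector with components
\begin{align*}
\varphi&=\frac{k+Y}{k^2}\sin kx,& u&=\i c\sin kx,\\
\psi&=-\frac Yk\cos kx,& v&=V\cos kx,\\
\theta&=\Theta\sin kx,& \eta(s)&=\frac{1-\e^{-\i\lambda s}}{\i\lambda}\,\Theta\sin kx.
\end{align*}
Then $\i\lambda\eta-T\eta=\theta$, while the functions \eqref{WYQ} are
$$
w=\cos kx,\qquad y=Y\sin kx,\qquad q=-\frac{\Theta}{\i c\tau_k}\cos kx=Q\cos kx.
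$$
From \eqref{BACK} and $\rho_1c^2=\kappa$ it follows that
$$
\i\lambda z_k-\A z_k=\Big(-\frac Vk\sin kx,\,0,\,0,\,0,\,0,\,0\Big).
$$
Accordingly,
$$
\|\i\lambda z_k-\A z_k\|_\H=|V|\sqrt\kappa\,\|w\|\leq|V|\,\|z_k\|_\H.
$$
Since $z_k\neq0$ and $V\to0$, no constant $R$ can satisfy \eqref{RES}.
By Lemma~\ref{CRIT}, the semigroup is not exponentially stable.
\qed

\begin{remark}
As in \cite{DP}, this half of the proof needs neither (ii) nor the finiteness of $\mu(0)$.
\end{remark}

\end{document}
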